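\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\bn}{\mathbf n}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{\bf PHASE SEPARATION IN THE $t$-$J_z$ AND $t$-$J$ LADDERS AT WEAK EXCHANGE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $t$-$J_z$ ladder is proved to phase separate near half-filling for all sufficiently small $J/t>0$. The same holds for the $t$-$J$ ladder, for every intermediate anisotropy, and for any number $W\ge2$ of legs. The ground-state energy is exactly linear in the hole density over a finite interval, and the ground states contain arbitrarily long hole-free regions. The phase boundary is obtained to leading order: for the two-leg $t$-$J_z$ ladder with equal leg and rung couplings it lies at $1-n_c\simeq(9J/64\pi^2t)^{1/3}$. The main step is a lower bound of order $t(J/t)^{2/3}$ on the surface energy of a cluster of holes, uniform in the size of the cluster.
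\end{abstract}

\maketitle

\section{INTRODUCTION}

Whether holes in an antiferromagnet spread out or collect in a separate phase is one of the oldest questions about the models used for the cuprates. Ladders are a natural place to ask it. They allow accurate density matrix renormalization group (DMRG) calculations, and unlike chains they contain the closed loops responsible for Nagaoka ferromagnetism \cite{nagaoka,tasaki}.

Phase separation at large $J/t$ is well documented. Batista and Ortiz \cite{batista} located it at $J/t=8$ in the $t$-$J_z$ chain, and Rommer, White and Scalapino \cite{rommer} mapped its boundary for $t$-$J$ ladders. Wei{\ss}e, Bursill, Hamer and Zheng \cite{weisse} proposed a phase diagram for the two-leg $t$-$J_z$ ladder. Near half-filling they found phase separation above $J/t\simeq4$ and hole pairs down to $J/t\simeq0.6$. Below that they suggested a gapless phase of mutually repelling holes, as M\"uller and Rice \cite{mueller} had done for the $t$-$J$ ladder.

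A different mechanism may operate at very small $J/t$. Visscher \cite{visscher}, and Emery, Kivelson and Lin \cite{ekl}, argued from variational states that the holes gather in a ferromagnetic metal and leave the rest of the lattice undoped. In two dimensions this picture has semiclassical and numerical support \cite{eisenberg,maska}; see Ref.~\cite{arovas} for a review. DMRG finds the required ferromagnetic metal on ladders at $J=0$ \cite{kohno,liu}. Segregation has been proved in the Falicov--Kimball model, where one species is static \cite{flu}, but we know of no published proof of the small-$J$ scenario for $t$-$J$ or $t$-$J_z$ ladders.

Here we give such a proof. Matching upper and lower bounds on the energy per hole are not enough for this purpose. However small their relative error, they cannot distinguish a macroscopic metal from a dilute gas of large finite clusters. We therefore compare clusters with the \emph{exact}, unknown, bulk energy. The idea is that a cluster and its mirror image can share the almost empty ferromagnetic regions at their ends, and so save exchange energy.

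Section II defines the model and states the theorem. Section III collects the tools, Section IV contains the proof, and Section V discusses the phase diagram.

\section{THE MODEL}

The ladder has sites $x=(i,a)$, with rungs $i=1,\dots,L$, legs $a=1,\dots,W$, $W\ge2$, and open boundaries. Its Hamiltonian is
\begin{align}
H={}&\sum_{\langle xx'\rangle}J_{xx'}\Big[S^z_xS^z_{x'}+\frac\alpha2(S^+_xS^-_{x'}+{\rm h.c.})-\frac\beta4n_xn_{x'}\Big]\nonumber\\
&-\sum_{\langle xx'\rangle,\varsigma}t_{xx'}\,\mathcal P(c^\dagger_{x\varsigma}c_{x'\varsigma}+{\rm h.c.})\mathcal P ,
\end{align}
where $\mathcal P$ excludes double occupancy. The couplings are $t,J>0$ on the legs and $t_\perp>0$, $J_\perp\ge0$ on the rungs, with $0\le\alpha\le1$ and $\beta$ real. The $t$-$J_z$ model of Ref.~\cite{weisse} has $\alpha=\beta=0$, and the $t$-$J$ model has $\alpha=\beta=1$.

We set $t=1$ and $\eps=J^{1/3}$, and let $J\to0$ with $W,\alpha,\beta,t_\perp$ and $J_\perp/J$ fixed. Positive constants $c,C$ depend only on these fixed parameters. The number of holes is $N$.

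\subsubsection{The half-filled limit}

Let $e_0$ be the bulk ground-state energy per rung at $N=0$, and let $M$ be the exchange part of $H$ minus $e_0L$. Cutting or joining hole-free ladders changes the energy by $O(J)$. Hence the minimum of $M$ at $N=0$ is $O(J)$ for every $L$, and $M\ge-CJ(N+1)$ in general.

The product state polarized along a unit vector $\bn$ has exchange energy $e_0+Jv(\bn)$ per rung, which defines $v$. Its minimum $\Delta=\min v$ is attained in the $xy$ plane. Comparison with the N\'eel state gives
\begin{equation}
\Delta\ge\tfrac14(1+\alpha)\,[W+(W-1)J_\perp/J],
\end{equation}
with equality for $\alpha=0$.

\subsubsection{The polarized Fermi sea}

The bottom of the free hole band is $-w_0$, where $w_0=2+2t_\perp\cos[\pi/(W+1)]$. Let $K$ be the hopping part of $H$ plus $w_0N$, so that $H=K+M+e_0L-w_0N$. Let $E(N,L)$ be the lowest eigenvalue of $K+M$, and let $e(\rho)$ be the limit of $E/L$ at hole density $\rho=N/L$ per rung. Placing ladders end to end shows in the usual way that this limit exists and is convex, that $e(0)=0$, and that
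\begin{equation}
E(N,L)\ge L\,e(N/L)-CJ. \label{stack}
\end{equation}
A polarized Fermi sea gives $e(\rho)\le J\Delta+\pi^2\rho^3/3+CJ\rho$. The resulting bound on $e(\rho)/\rho$ is smallest at $\rho=\rho_*$, where it equals $\mu_*+CJ$, with
\begin{equation}
\rho_*=\Big(\frac{3J\Delta}{2\pi^2}\Big)^{1/3},\qquad \mu_*=\pi^2\rho_*^2 .
\end{equation}
This is the ladder version of the estimate in Refs.~\cite{visscher,ekl}.

\subsection{The Coexistence Theorem}

Define the exact threshold chemical potential and coexistence density by
\[
\mu_c=\lim_{\rho\downarrow0}e(\rho)/\rho,\qquad \rho_c=\sup\{\rho:\ e(\rho)=\mu_c\rho\}.
\]
Define the surface energy $\sigma$ by
\begin{equation}
G=K+M-\mu_cN,\qquad \sigma=\inf_{L,\;N\ge1}\,[E(N,L)-\mu_cN].
\end{equation}
Let $R_i$ project onto the states in which rungs $i,i+1$ contain no hole and have less than maximal total spin.

\medskip\noindent{\bf Theorem.} {\it There is $J_0>0$ such that the following hold for $0<J<J_0$.

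(a) $\sigma\ge cJ^{2/3}$.

(b) $\rho_c>0$, and $e(\rho)=\mu_c\rho$ exactly for $0\le\rho\le\rho_c$. As $J\to0$, $\rho_c/\rho_*\to1$ and $\mu_c/\mu_*\to1$.

(c) Take any ground states with $L\to\infty$ and $N/L\to\rho\in(0,\rho_c]$. Let $f_r$ be the limiting probability that a uniformly placed stretch of $r$ rungs contains a hole, along any subsequence for which these limits exist. Then $f=\lim_{r\to\infty}f_r$ obeys the lever rule
\[
\rho/\rho_c\le f\le\rho/\rho_c+o(1),
\]
where $o(1)\to0$ as $J\to0$, uniformly in $\rho$. For every $r$, the limiting density of rungs $i$ that have $R_i=1$ and a hole within distance $r$ is at most $CJ^{1/3}$.}
\medskip

The estimates above, and a trial state with one hole on $\lceil1/\eps\rceil$ polarized rungs, give the preliminary bounds
\begin{equation}
G\ge-CJ,\qquad -CJ\le\mu_c\le C\eps^2,\qquad -CJ\le\sigma\le C\eps^2. \label{prelim}
\end{equation}

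\section{METHOD}

We write $A(\Psi)=\langle\Psi|A|\Psi\rangle$, also for unnormalized vectors, and simply $A$ or $\langle A\rangle$ when the normalized state is understood. To \emph{measure} a family of Hermitian operators with $\sum_pf_p^2=1$ means to replace $\Psi$ by the mixture of the $f_p\Psi$. Variational bounds apply to mixtures by linearity.

\subsection{Holes and Spins}

Order the sites rung by rung. Label the holes $x_1,\dots,x_N$ in this order, and let $y_k$ be the rung of $x_k$. We put $y_0=0$, and $y_k=\infty$ for $k>N$. Label the electron spins $s=1,2,\dots$ in the same order, skipping the holes, as is done for chains \cite{ogata}. A state is then a function $\psi(X)$ of the hole configuration $X$, with values in a fixed spin space. We write $P_{ss'}$ for the transposition of two spins, and $Q_s=(1-P_{s,s+1})/2$.

Multiply the fermionic basis states by $(-1)^{(W-1)\sum y_k}$. A hop of a hole from $x$ to $x'$, taking $X$ to $X'$, then has matrix element $-t_{xx'}U$. Here $U$ is, up to a sign, a cyclic permutation of at most $W$ consecutive spins. The sign is $(-1)^q$, where $q$ is the number of holes between $x$ and $x'$ in the ordering. On rung bonds $U=1$.

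Let $u_x=u_a=\sqrt{2/(W+1)}\sin[\pi a/(W+1)]$. Since $\sum_{x'}t_{xx'}u_{x'}=w_0u_x$ on the infinite ladder,
\begin{equation}
K=\sum_{\rm hops}t_{xx'}u_xu_{x'}\Big\|\frac{\psi(X)}{u_x}-\frac{U\psi(X')}{u_{x'}}\Big\|^2+\sum_{\rm blocked}t_{xx'}\frac{u_{x'}}{u_x}\|\psi(X)\|^2 . \label{squares}
\end{equation}
Each pair $\{X,X'\}$ is counted once. A move of a hole at $x$ is blocked if $x'$ is another hole or lies on rung $0$ or $L+1$. Assign each term to the moving hole, using its smaller label if the label changes. This gives $K=\sum_kK_k$ with $K_k\ge0$.

For functions $f_p(X)$ with $\sum f_p^2=1$, the localization formula \cite{cfks} gives
\begin{equation}
\sum_pG(f_p\Psi)-G(\Psi)\le\frac12\sum_X\|\psi(X)\|^2\sum_{X',p}t_{xx'}[f_p(X)-f_p(X')]^2 . \label{ims}
\end{equation}

We also use a cruder operation. Divide the ladder into boxes of $r$ rungs, with a uniformly random offset. Dropping the hopping between boxes changes the mean energy by at most $2N/r$, because the hopping term on a leg bond is bounded by the number of holes on that bond.

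\subsection{Local Estimates}

Let $\omega_k=\Prob(y_{k+1}-y_k\le2)$ for $1\le k<N$, and $\omega_k=0$ for $k\ge N$.

\medskip\noindent{\bf Lemma 1.} {\it
(i) $\omega_k\le C\sum_{|k'-k|\le C}K_{k'}$.

(ii) $\Prob(y_1=i)\le iK_1$ and $\langle2/[y_2(y_2+1)]\rangle\le K_1$. Also
\begin{equation}
\sum_{k=0}^{N-1}\langle(y_{k+1}-y_k+1)^{-2}\rangle\le CK,\qquad K\ge cN^3/L^2. \label{hardy}
\end{equation}

(iii) Consider the terms of (\ref{squares}) with $x,x'$ in a block of a fixed number $\ge2$ of rungs. The kernel of their sum is spanned by the states with no hole in the block, and the states with one hole, of amplitude $u_x$, times a symmetric state of the block spins.

(iv) Measuring $\{R_i,1-R_i\}$ raises $G$ by at most $CJ$ plus $C$ times the terms of (\ref{squares}) in rungs $i-1,\dots,i+2$.

(v) For each $\delta>0$, $M\ge J(\Delta-\delta)L-C_\delta J(1+N+\sum_iR_i)$. If $N=0$, then $\sum R_i$ may be replaced by $\sum Q_s$.}

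\medskip\noindent{\it Proof.} (i) Move hole $k+1$ along a shortest path towards hole $k$. It is blocked after a bounded number of steps. The triangle inequality bounds $\|\psi(X)\|^2$ by $C$ times the terms met on the way, and each term is used for boundedly many $X$.

(ii) Fix the leg of hole 1 and the positions of the others, and let $F(y)=\|\psi\|$ at $y_1=y$, with $F(0)=0$. The corresponding terms of $K_1$ dominate $\sum[F(y)-F(y-1)]^2$, and
\[
F(i)^2\le i\sum_{y\le i}[F(y)-F(y-1)]^2.
\]
This gives the first two claims. The discrete Hardy inequality, applied in the same way to hole $k+1$, bounds the $k$th summand of (\ref{hardy}) by $C(K_{k+1}+\omega_k)$, or by $CK_1$ if $k=0$. Now use (i). The last claim follows by convexity.

(iii) Two holes are excluded as in (i). For one hole, the kernel condition says that $\psi/u$ is constant on classical configurations connected by hops. On a rectangle with both sides at least 2, all configurations with the same $S^z$ are connected \cite{tasaki,bobrow}.

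(iv) Both $R_i$ and $1-R_i$ preserve the kernel in (iii). On the finite-dimensional space of the block, a nonnegative form vanishing on that kernel is at most a constant times the block form. The hopping terms outside the block commute with $R_i$.

(v) On symmetric states of $n$ spins, $\mathbf S_1\cdot\mathbf S_2=1/4$ and $\langle S_1^zS_2^z\rangle\ge-1/[4(n-1)]$. A block of $l\ge2$ rungs therefore has $M\ge J\Delta l-CJ$ on the kernel of $N+\sum R_i$. By finite dimensionality it has $M\ge J\Delta l-C'J-C_lJ(N+\sum R_i)$ on all states. Sum over blocks with $l$ large. For $N=0$, $\sum Q_s$ has the same kernel. \eop

Let $\psi_x$ be the slice of $\Psi$ with $x_1=x$, regarded as a vector in the space of the spins and the other holes. Let $\kappa_i$ be the sum of the terms in which hole 1 hops within rungs $i-2,\dots,i+2$ while $y_2>i+2$. Then $\sum_i\kappa_i\le5K_1$. For sites $x,x'$ and spins $s,s+1$ in this block, part (iii) gives
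\begin{equation}
\|\psi_x/u_x-\psi_{x'}/u_{x'}\|^2+\|Q_s\psi_x\|^2\le C\kappa_i , \label{loc}
\end{equation}
where the slices are restricted to $y_2>i+2$.

The next bound controls the first few holes, however large $N$ is.

\medskip\noindent{\bf Lemma 2.} {\it In every state, $0.9K_1\le G+C\eps^2$ and $\omega_1+\omega_2\le C(G+C\eps^2)$.}

\medskip\noindent{\it Proof.} Measure the positions of the first $k$ holes (all of them if $k\ge N$) and fill them with up spins. This changes $M$ by at most $CJk$. The new kinetic energy is at most $\sum_{k'>k}K_{k'}+C\omega_k$, since the only additional terms come from moves landing at or before $x_k$. The new state has $G\ge-CJ$, so
\[
\sum_{k'\le k}K_{k'}\le G+Ck\eps^2+C\omega_k .
\]
Multiply by $(1-q)q^{k-1}$, with $1/2<q<1$, and sum over $k\ge1$. By Lemma 1(i),
\[
[1-C(1-q)]\sum_kq^{k-1}K_k\le G+C\eps^2/(1-q).
\]
Fix $q$ close to 1, and use Lemma 1(i) again. \eop

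\noindent{\bf Lemma 3.} {\it Let $p(\mu)=2\mu^{3/2}/3\pi$. As $\mu\downarrow0$, $K-\mu N\ge-[1+o(1)]\,p(\mu)L$, uniformly in $N$ and $L$.}

\medskip\noindent{\it Proof.} Division into boxes of $\lceil\mu^{-5/4}\rceil$ rungs costs $o(\mu)N$, so assume $L\le\lceil\mu^{-5/4}\rceil$. We may also assume $K<\mu N$. Then (\ref{hardy}) gives $1\le N\le C\sqrt\mu L$ and $K\le C\mu^{1/4}$.

Let $F(y_1,\dots,y_N)$ be the square root of the probability of these rung coordinates, and let $d$ be the smallest spacing between them. Put $d_0=\mu^{-1/16}$ and $g=\min(1,\ln d/\ln d_0)$, with $g=0$ if $d=0$ and $g=1$ if $N=1$. The function $gF$ is a trial state, in the ordered sector, for $N$ free spinless fermions on a chain of $L$ sites.

Between configurations with $d\ge1$, the squared differences of $F$ are bounded by the leg terms of (\ref{squares}). The same is true of its boundary terms at the ends of the chain. A move changes $g$ only if the moving hole borders a spacing of at most $d+1$, and then by at most $C/(d\ln d_0)$. By (\ref{hardy}), the kinetic energy of $gF$ is therefore at most $(1+C/\ln d_0)^2K$, while $\|gF\|^2\ge1-Cd_0^2K=1-o(1)$. Thus
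\[
K\ge[1-o(1)]\sum_{k=1}^N\Big(2-2\cos\frac{\pi k}{L+1}\Big)\ge[1-o(1)]\frac{\pi^2N^3}{3L^2}.
\]
Subtract $\mu N$ and minimize over $N$. \eop

\subsection{Continuing a Ferromagnetic Segment}

To join two clusters we must match their spins, which may be entangled with everything else. The following construction combines the coherent-state measurement used for quantum de Finetti theorems \cite{ckmr} with sequential generation of a spin chain \cite{schoen}.

\medskip\noindent{\bf Lemma 4.} {\it Let $m$ be large, $b=\lceil m^{3/2}\rceil$ and $\ell\ge2b$. There is a trace-preserving operation on spins $1,\dots,\ell-1$, with a recorded outcome $\bn$, that has the following properties on any normalized input symmetric in spins $\ell-2m+1,\dots,\ell$.

(i) The output has spins $1,\dots,\ell-b$ polarized along $\bn$.

(ii) Averaged over $\bn$, the output has $\sum_{s<\ell}\langle Q_s\rangle\le C/m^2$.

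(iii) The input state of any two spins of the symmetric segment is within $Cm^{-1/2}$, in trace norm, of the average of $|\bn\bn\rangle\langle\bn\bn|$.}

\medskip\noindent{\it Proof.} Measure the first $m$ spins of the segment with the resolution $(m+1)\int d\bn\,(|\bn\rangle\langle\bn|)^{\otimes m}$ of their symmetric subspace, where $\int d\bn=1$. The other $m$ spins remain symmetric. Let $|\nu\rangle_m$ be their symmetric state with $\nu$ spins reversed relative to $\bn$. By Schur's lemma, for every input,
\begin{equation}
\Prob(\nu)=\frac{m+1}{2m+1}\binom m\nu\Big/\binom{2m}\nu\le2^{-\nu}. \label{nu}
\end{equation}
Each of these spins is thus reversed with probability at most $2/m$, which proves (iii).

Spin $\ell$ is separated from the other $m-1$ by the identity
\[
|\nu\rangle_m=\sqrt{1-\nu/m}\,|\nu\rangle_{m-1}|\bn\rangle+\sqrt{\nu/m}\,|\nu-1\rangle_{m-1}|{-\bn}\rangle .
\]
Treat those $m-1$ spins as a memory and apply the isometry $|\nu\rangle_{m-1}\mapsto|\nu\rangle_m$ to it. Split off a new spin $\ell-1$ by the same identity, and repeat down to spin $\ell-b+1$. Discard the memory and the remaining old spins below $\ell$, and prepare spins $1,\dots,\ell-b$ along $\bn$. Spin $\ell$ has not been touched.

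The number of reversed spins is conserved, so only the distribution of $\nu$ matters. It evolves as a Markov chain in which $\nu\to\nu-1$ with probability $\nu/m$. From level $\nu$, the next two spins form a singlet with probability
\[
\frac{\nu}{2m^2}\big(\sqrt{m-\nu+1}-\sqrt{m-\nu}\big)^2\le\frac{\nu}{2m^2(m-\nu+1)} .
\]
Level $\nu\ge1$ is visited with probability at most $2^{1-\nu}$, and then for a mean time at most $m/\nu$. Since $\nu(m-\nu+1)\ge m$, the sum of the singlet probabilities is at most $\sum\nu2^{-\nu}/m^2=2/m^2$. The last bond, $s=\ell-b$, contributes at most $(2/m)(1-1/m)^{b-1}\le m^{-2}$. \eop

\section{RESULTS}

\subsection{Finite Clusters of Holes}

We first prove part (a). Put $\cE=G-\sigma$, which is nonnegative on every ladder with $N\ge1$. Fix a small $\eta>0$ and set
\begin{equation}
D=\lceil\eta^9/\eps\rceil,\qquad Y=\lceil\eta^4/\eps\rceil,\qquad m=\lceil\eps^{-3/5}\rceil,\qquad b=\lceil m^{3/2}\rceil .
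\end{equation}
Constants $C$ do not depend on $\eta$, and $o(\cdot)$ refers to $J\to0$ at fixed $\eta$. Let $M^{(j)}$ be the operator $M$ for spins $1,\dots,Wj$, arranged as a hole-free ladder of $j$ rungs.

\subsubsection{Bringing the cluster to the end of the ladder}

Let $\lambda=\eps^{7/2}$, and let $\sigma_\lambda$ be the infimum of $G+\lambda y_1$ over all $L$ and $N\ge1$. Take a near-minimizer of $G$ and localize $y_1$ to intervals of length of order $\eps^{-7/6}$. By (\ref{ims}) this costs $C\eps^{7/3}$. Deleting the hole-free rungs before the interval costs $CJ$. Hence $\sigma_\lambda\le\sigma+C\eps^{7/3}$.

Choose $\Psi_0$ with $G+\lambda y_1\le\sigma_\lambda+CJ$. Appending a hole-free ground state at the far end, we may assume $L\ge\eps^{-2}$. Then $\cE(\Psi_0)=o(\eps^2)$, and Lemma 2 gives $K_1+\omega_1+\omega_2\le C\eps^2$.

We show that the weak force $\lambda$ makes the first rungs ferromagnetic. For a spin $s$, let $i=\lceil s/W\rceil$, suppose $2\le i\le D$, and measure the projector $Z_s=Q_s\,1[y_1\ge i+2]$. The only hops affected take $y_1$ between $i+1$ and $i+2$. Each such term changes by
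\[
2\,{\rm Re}\,\langle Q_sU^\dagger\psi(X),Q_s\psi(X')\rangle ,
\]
where $X'$ has $y_1=i+2$. We have $\|Q_sU^\dagger\psi(X)\|\le\|Q_s\psi(X')\|+\|\psi(X)-U\psi(X')\|$. By (\ref{loc}), the measurement therefore costs at most $C(J+\kappa_{i+1}+d_i)$, where
\[
d_i=\Prob(i+1\le y_1\le i+2,\ y_2-y_1\le2),\qquad \sum_id_i\le2\omega_1.
\]
When $Z_s=1$, delete the first $i$ rungs. This lowers $\lambda y_1$ by $\lambda i$, so the definition of $\sigma_\lambda$ requires
\[
\lambda i\,\langle Z_s\rangle\le C(J+\kappa_{i+1}+d_i).
\]
Use this for $i>\eps^{-3/4}$ and $Z_s\le1$ otherwise. The result is $\sum_{s\le WD}\langle Z_s\rangle\le C\eps^{-3/4}=o(D)$. Lemma 1(ii) gives $\Prob(y_1\le D+1)\le C\eta^{18}$. Hence $\sum_{s\le WD}\langle Q_s\rangle\le[C\eta^{18}+o(1)]D$, and Lemma 1(v) yields $M^{(D)}(\Psi_0)\ge\frac34J\Delta D$ for small $\eta$ and $J$.

\subsubsection{Excluding the second hole}

This step is unnecessary if $N=1$. Otherwise define $\theta(y_2)\in[0,\pi/2)$ by $\theta=0$ for $y_2\le3Y$ and
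\[
g\equiv\cos\theta=1/\cosh[\tfrac54\ln(y_2/3Y)]\qquad(y_2\ge3Y),
\]
so that $\theta'=5g/4y_2$ in the second range. Away from the configurations counted by $\omega_1$ and $\omega_2$, only the two leg moves of hole 2 change $y_2$. The error (\ref{ims}) for $\{\sin\theta,\cos\theta\}$ is thus at most
\[
1.6\,\langle g^2y_2^{-2}\,1[y_2\ge3Y]\rangle+C\eps^2/Y^2 .
\]
Lemmas 1(ii) and 2 give $\cE(g\Psi_0)\ge\langle g^2(1.8/[y_2(y_2+1)]-C\eps^2)\rangle$. Subtracting,
\[
\cE(\sin\theta\,\Psi_0)\le o(\eps^2)+\langle g^2(C\eps^2-0.1\,y_2^{-2})\rangle .
\]
The last bracket is positive only for $y_2>c/\eps$, where $g^2\le C(\eps Y)^{5/2}\le C\eta^{10}$.

Moreover $\langle g^2\rangle\le CY^2\langle y_2^{-2}\rangle\le C\eta^8$, and $g$ commutes with $M^{(D)}$. Normalizing $\sin\theta\,\Psi_0$, we obtain a state $\Psi$ with
\begin{equation}
y_2>3Y,\qquad \cE\le C\eta^{10}\eps^2+o(\eps^2),\qquad K_1\le C\eps^2,\qquad M^{(D)}\ge\tfrac12J\Delta D. \label{prepared}
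\end{equation}

On slices with $y_1\le2Y$, let $B$ be the operator $G+CJ\ge0$ of the ladder formed by the rungs beyond $2Y$. It acts on holes $2,\dots,N$ and spins $s\ge2WY$, and is the same for all these slices. Define
\[
\cM(j)=M^{(j)}(\Psi),\qquad \cB(j)=\sum_{i\le j,\,a}B(\psi_{(i,a)}).
\]
We have $\cB(Y)\le C\eps^2$. Indeed, filling the first hole as in Lemma 2 gives a mixture with $G\le C\eps^2$. Every component has $G\ge-CJ$, and those with $y_1\le Y$ have $G=B+O(\eps^2)$.

Now fix $j$ with $D\le j<Y$, and put $\ell=Wj$. We call rungs $1,\dots,j$ the \emph{tail}. Let $M_{>j}$ be the operator $M$ of the remaining rungs, and define the form
\begin{equation}
\cF=K_1+1[y_1\le2j]\,B+1[y_1>2j]\,(K-K_1+M_{>j}-\mu_cN-\sigma).
\end{equation}
By (\ref{prelim}) and $JY\le\eps^2$, on all states with $y_2>3Y$,
\begin{equation}
|\cE-M^{(j)}-\cF|\le CJ+C\eps^2\tau,\qquad \tau\equiv\Prob(y_1\le2j). \label{split}
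\end{equation}
In the state $\Psi$, Lemma 1(ii) gives $\tau\le C(\eps j)^2$.

\subsubsection{Joining a cluster to its mirror image}

\noindent{\bf Lemma 5.} {\it Let $\Phi$ be normalized, with $y_1>b$, $y_2>3Y$, and spins $1,\dots,\ell-b$ polarized along $\bn$. Then, with $\tau$ evaluated in $\Phi$,}
\begin{equation}
\cF(\Phi)+\tfrac12jJv(\bn)\ge-\tfrac12\sigma-CJb-C\tau\sqrt{J/j}. \label{glue}
\end{equation}

\noindent{\it Proof.} Let $\bar\Phi$ be the image of $\Phi$ under $(i,a)\mapsto(j+1-i,W+1-a)$, which reverses the order of the sites. Let $\bar y$ be the rung of its rightmost hole. On the tensor product of the two state spaces, $\cE_2=\cE\otimes1+1\otimes\cE$ is nonnegative.

Let $\theta$ rise linearly from $0$ to $\pi/2$ as $y_1-\bar y$ goes from $1$ to $j+1$, and be constant outside this range. The event $y_1-\bar y\le j+1$ has probability at most $\tau^2$ in $\bar\Phi\otimes\Phi$. By (\ref{ims}), the vector $\Xi=\sin\theta\,(\bar\Phi\otimes\Phi)$ satisfies
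\[
1-\tau^2\le\|\Xi\|^2\le1,\qquad \cE_2(\Xi)\le2\cE(\Phi)+C\tau^2/j^2 .
\]

Map $\Xi$ to a single ladder of $2L-j$ rungs in which the two tails coincide. To do this, take the union of the hole sets, concatenate the spin sequences, and remove $\ell$ of the $2(\ell-b)$ polarized spins in the middle. The map is isometric, because $\bar y\le y_1-2$ on the support of $\Xi$.

It also preserves $K$. A hop between two configurations of the support belongs to one copy, and permutes only spins whose label in that copy exceeds $b$. Those spins appear, in the same order and state, at the corresponding end of the new sequence.

In each copy, and in the joined ladder, rungs $1,\dots,j$ contribute $jJv(\bn)+O(Jb)$ to $M$. The exchange terms outside these rungs agree. The joined state has $G\ge\sigma$, so
\[
\sigma\|\Xi\|^2\le\cE_2(\Xi)+[2\sigma-jJv(\bn)+CJb]\,\|\Xi\|^2 .
\]
Since $|\sigma|+jJ\le C/j^2$, this gives
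\[
2\cE(\Phi)-jJv(\bn)\ge-\sigma-CJb-C\tau^2/j^2 .
\]
The same inequality holds with $Jj$ in place of $\tau^2/j^2$, simply because $\cE\ge0$ and $\sigma\ge-CJ$. The smaller of the two errors is at most their geometric mean $\tau\sqrt{J/j}$. Finally use (\ref{split}), together with $M^{(j)}(\Phi)=jJv(\bn)+O(Jb)$ and $\eps^2\le\sqrt{J/j}$. \eop

Inequality (\ref{glue}) is linear in the state, so it extends to mixtures. It charges only \emph{half} of the exchange energy of the tail.

\subsubsection{Testing the spins near rung $j$}

We now prepare $\Psi$ for Lemmas 4 and 5. Put
\[
\phi_i=\sum_au_a\psi_{(i,a)},\qquad \phi=\phi_{j+1},\qquad k(r)=\sum_{|i-j|\le2r}\kappa_i .
\]
Lemma 1(ii) gives $\|\phi\|^2\le C\eps$. By (\ref{loc}), for $x$ within $2r$ rungs of $j$ and $r=m$ or $b$,
\begin{equation}
\|\psi_x-u_x\phi\|^2\le Cr\,k(r). \label{slow}
\end{equation}
Let $\Pi_n$ symmetrize spins $\ell-2m+1,\dots,n$. These projectors commute and decrease with $n$. With $n_0=\ell+W$, define
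\[
\Lambda=\sum_{n=n_0+1}^{n_0+m}\Pi_n,\qquad \chi=\sin\frac{\pi\Lambda}{2m},\qquad \chi'=\cos\frac{\pi\Lambda}{2m}.
\]
The range of $\chi$ lies in that of $\Pi_{n_0}$, and $\chi'$ vanishes on the range of $\Pi_{n_0+m}$. We need three properties of this test.

\smallskip\emph{The test rarely fails when the hole is nearby:}
\begin{equation}
\|\chi'\phi\|^2\le Cm^2k(m). \label{fail}
\end{equation}
We use a path comparison, as for card shuffles \cite{dsc}. Write a transposition $P_{ss'}$ of two tested spins as a product of adjacent transpositions running from $s$ to $s'$ and back. Let the hole follow them: apply $P_{n,n+1}$ to the slice $\phi_i$ with $i=\lceil n/W\rceil$. By (\ref{loc}), each such transposition, and each replacement of $\phi_i$ by $\phi_{i\pm1}$, changes the vector by at most $C\sqrt{\kappa_i}$. Each $i$ is used boundedly often, so $\|(1-P_{ss'})\phi\|^2\le Cm\,k(m)$. For $n$ spins,
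\[
\sum_{s<s'}(1-P_{ss'})=\tfrac n2(\tfrac n2+1)-\mathbf S_{\rm tot}^2,
\]
which is at least $n$ on the complement of the symmetric subspace. Summing over pairs gives (\ref{fail}).

\smallskip\emph{The test costs little.} Call a term of $K_1$ \emph{outer} if it involves only configurations with $y_1>j$. Measuring $\{\chi,\chi'\}$ changes the outer terms by a total absolute amount at most
\begin{equation}
C\|\phi\|^2/m^2+Ck(m). \label{testcost}
\end{equation}
To see this, consider an outer leg hop whose $U$ permutes spins $n,\dots,n+W-1$. It is affected only if $\ell<n\le n_0+m$. The projector $\Gamma_n=\Pi_{n-1}-\Pi_{n+W-1}$ commutes with $U$ and $\Lambda$. On its complement $U$ commutes with $\Lambda$, and on its range $\Lambda$ takes at most $W$ consecutive values. The measurement multiplies the block of $U$ between eigenvalues $\Lambda_1,\Lambda_2$ by $\cos[\pi(\Lambda_1-\Lambda_2)/2m]$. The term therefore changes by at most $Cm^{-2}(\|\Gamma_n\psi_x\|^2+\|\Gamma_n\psi_{x'}\|^2)$. Sum over $n$, using (\ref{slow}) and $\sum_n\Gamma_n\le W$, to obtain (\ref{testcost}).

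The remaining parts of $\cF$, other than $K_1$, commute with the test except for $O(m)$ exchange terms. They change by $O(Jm)$.

\smallskip\emph{The test respects the local exchange energy.} Let $m'=\lfloor m/W\rfloor$ and $h=(M^{(j)}-M^{(j-m')})/m'$. Then
\begin{equation}
h(\chi\Psi)\le h(\Psi)+CJm^{-1/2}. \label{htest}
\end{equation}
Indeed, let $\bar h$ be the average of $h$ over the permutations defining $\Pi_n$. Both $h^2$ and $\bar h^2$ are averages of products of two pair operators. The pairs are disjoint except in a fraction $O(1/m)$ of the terms, and all disjoint choices agree on symmetric states. Thus $\|(h-\bar h)\Pi_n\|^2=\|\Pi_n(h^2-\bar h^2)\Pi_n\|\le CJ^2/m$, and $\|[h,\Pi_n]\|\le CJm^{-1/2}$. Both $\chi$ and $1-\chi'$ are convex combinations of the $\Pi_n$, so $h=\chi h\chi+\chi'h\chi'+O(Jm^{-1/2})$. Since $h\ge-CJ/m$, (\ref{htest}) follows.

\subsubsection{Rebuilding the tail}

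\emph{If the test fails,} we exclude the hole from the tail. Let $\zeta(y_1)$ vanish for $y_1\le j+1$ and rise linearly to 1 over the next $b$ rungs. Put $\Psi'=\zeta\chi'\Psi$. The factor $\zeta$ does not increase the $B$ term, since $B\ge0$. For the hops in these $b$ rungs we use
\[
\|\zeta\psi-\zeta'U\psi'\|^2\le2\|\psi-U\psi'\|^2+2\|\psi'\|^2/b^2.
\]
By (\ref{slow}) and (\ref{fail}), $\zeta$ increases the outer terms by at most $Ck(b)+Cm^2k(m)/b$, plus the quantity (\ref{testcost}). Deleting the tail of $\Psi'$ leaves a state with $\cE\ge0$, so (\ref{split}) gives
\begin{equation}
\cF(\Psi')\ge-CJ-C\eps^2(\eps j)^2 . \label{lowfail}
\end{equation}

\emph{If the test succeeds,} we keep the slices $\chi\psi_x$ for $y_1>j$. On rungs $i\le j$ we replace them by $\xi_iu_a\chi\phi$, where
\[
\xi_i=\max(i-b,0)/(j+1-b).
\]
Then we apply Lemma 4 to the spins. Call the resulting mixture $\Psi''$. Its total weight is at most 2, its weight on $y_1\le2j$ is at most $C(\eps j)^2$, and all its components satisfy the hypotheses of Lemma 5.

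Represent the operation of Lemma 4 by an isometry into a larger space, and let $\tilde\phi$ be the image of $\chi\phi$. The isometry acts only on spins $s<\ell$. It therefore affects no part of $\cF$ except the terms of $K_1$ that are not outer. Among these the rung terms vanish, and a leg term within the tail equals
\[
u_a^2\big[(\xi_{i+1}-\xi_i)^2\|\tilde\phi\|^2+\xi_i\xi_{i+1}\|(1-U)\tilde\phi\|^2\big].
\]
Here $\|(1-U)\tilde\phi\|^2$ is at most $C\sum\|Q_s\tilde\phi\|^2$, summed over the adjacent pairs of spins that $U$ permutes. The terms linking rungs $j$ and $j+1$ are at most $C[\|\phi\|^2/j^2+\|(1-U)\tilde\phi\|^2+\kappa_{j+1}]$. Note that $Q_s\tilde\phi=0$ for $\ell\le s<n_0$. By Lemma 4(ii), all these terms add up to at most
\[
\frac{\|\phi\|^2}{j+1-b}+\frac{C\|\phi\|^2}{m^2}+C\kappa_{j+1}.
\]
In $\Psi$ the corresponding terms added up to at least $\|\phi\|^2/(j+1)$, by the proof of Lemma 1(ii).

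The $B$ term of the new tail is $\sum_{i\le j}\xi_i^2\,B(\chi\phi)$. This is at most $\frac j2[\cB(j+1)-\cB(j)]$, by the Cauchy--Schwarz inequality and because $B\ge0$ commutes with $\chi$.

Adding the two branches, we find
\begin{gather}
\cF(\Psi')+\cF(\Psi'')\le\cF(\Psi)-\cB(j)+\tfrac j2[\cB(j+1)-\cB(j)]+r_j, \label{upper}\\
r_j=C\Big[\frac{\eps}{m^2}+\frac{\eps b}{j^2}+Jm+k(b)+\frac{m^2}{b}k(m)\Big].\nonumber
\end{gather}
By Lemma 4(iii) and (\ref{htest}), the integral of $Jv(\bn)$ over the mixture $\Psi''$ is at most $h(\Psi)+CJm^{-1/2}+CJ(\eps j)^2$. The last term allows for the replaced slices. Lemma 5 and $\sigma\ge-CJ$ then give
\begin{equation}
\cF(\Psi'')+\tfrac j2h(\Psi)\ge-\sigma-C\eps^2(\eps j)^{3/2}-o(\eps^2). \label{lowsucc}
\end{equation}
Combining (\ref{split}) and (\ref{lowfail})--(\ref{lowsucc}), we obtain, uniformly for $D\le j<Y$,
\begin{equation}
\cM(j)+\cB(j)-\tfrac j2\big[h(\Psi)+\cB(j+1)-\cB(j)\big]\le\sigma+\cE(\Psi)+r_j+C\eps^2(\eps j)^{3/2}+o(\eps^2). \label{perj}
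\end{equation}

\subsubsection{Averaging over the length of the tail}

Sum (\ref{perj}) over $D\le j<Y$ with the weights
\[
w_j=\frac{2D(D+1)}{j(j+1)(j+2)},\qquad \sum_jw_j\le1,\qquad w_j\le2/D .
\]
Since $\sum\kappa_i\le C\eps^2$, we have $\sum_jw_jk(r)\le Cr\eps^2/D$. Both $b$ and $m^3/b$ are of order $\eps^{-9/10}=o(D)$. Hence $\sum w_jr_j=o(\eps^2)$. Also $\sum w_j(\eps j)^{3/2}\le C(\eps D)^{3/2}\le C\eta^{10}$.

The quantity $h(\Psi)$ is the mean of the $m'$ increments of $\cM$ preceding $j$. These increments are $O(J)$, and the sequence $jw_j$ has bounded total variation. Replacing $h(\Psi)$ by $\cM(j+1)-\cM(j)$ thus changes the sum by $O(Jm)$.

With $F=\cM+\cB$, the left side now telescopes:
\[
\sum_{j=D}^{Y-1}w_j\Big\{F(j)-\frac j2[F(j+1)-F(j)]\Big\}=F(D)-\frac{D(D+1)}{Y(Y+1)}F(Y).
\]
By (\ref{prepared}), $F(D)\ge\frac12\Delta\eta^9\eps^2$. We also have $F(Y)\le C\eps^2$ and $(D/Y)^2\le C\eta^{10}$. Therefore
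\begin{equation}
\max(\sigma,0)\ge\big(\tfrac12\Delta\eta^9-C\eta^{10}\big)\eps^2-o(\eps^2).
\end{equation}
Choosing first $\eta$ and then $J$ small proves part (a). \eop

\subsection{Finite Hole Density}

\subsubsection{Exact linearity of the energy}

Let $\nu(R)$ be the expected number of spacings $y_{k+1}-y_k\ge R$, with $1\le k<N$. Part (a) makes long spacings expensive, as we now show.

Mark every $R$th rung. To each mark assign an angle $\theta$ that rises linearly from $0$ to $\pi/2$ as the distance to the nearest hole goes from $R$ to $2R$. Measure $\{\sin\theta,\cos\theta\}$ at all marks. An angle can vary only at boundedly many marks in each spacing of length at least $2R$, or beyond the two extreme holes. By (\ref{ims}) the cost is at most $C[\nu(2R)+1]/R^2$.

Each spacing of length at least $6R$ contains a mark with outcome $\sin\theta$. No hopping crosses such marks, so we may fix the hole numbers between them. Make one cut between each pair of successive occupied stretches. Each cut costs $CJ$, and each piece has $G\ge\sigma\gg J$. Hence
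\[
\tfrac12\sigma\,\nu(6R)\le G+C[\nu(2R)+1]/R^2 .
\]
For $R\ge R_0=\lceil C/\eps\rceil$ this gives $\nu(6R)\le\nu(2R)/6+1+2G/\sigma$. By iteration, $\nu(2\cdot3^kR_0)\le6^{-k}N+2+4G/\sigma$.

Divide the ladder into boxes of $r$ rungs with a random offset, and let $A_r$ be the expected number of boxes that contain a hole. Then
\begin{equation}
rA_r\le r+\sum_{R=1}^r\nu(R)\le C_1N/\eps+Cr(1+G/\sigma). \label{boxes}
\end{equation}

The function $\gamma(\rho)=e(\rho)/\rho-\mu_c$ is nonnegative and nondecreasing, and $\rho\gamma(\rho)$ is convex. Drop the hopping between boxes, and drop the exchange bonds at the ends of occupied boxes. By (\ref{stack}), a box with $n\ge1$ holes has $G\ge n\gamma(n/r)-CJ$. Each intervening hole-free stretch has $G\ge-CJ$. Jensen's inequality gives
\begin{equation}
N\,\gamma\big(N/(rA_r)\big)\le G+2N/r+CJ(A_r+1). \label{jensen}
\end{equation}

Apply (\ref{boxes}) and (\ref{jensen}) to ground states of density $\rho$, with $J$ and $r$ fixed. Let $L\to\infty$, so that $G/N\to\gamma(\rho)$, and then let $\rho\to0$, so that $\gamma(\rho)\to0$. Eventually $rA_r\le2C_1N/\eps$, and we obtain $\gamma(\eps/2C_1)\le C/r$. Since $r$ is arbitrary,
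\begin{equation}
\gamma(\eps/2C_1)=0 .
\end{equation}
Thus $\rho_c\ge c\eps$, and the energy is exactly linear up to $\rho_c$.

\subsubsection{The coexistence density}

Take ground states as in part (c), so that $G/L\to0$. Then $\limsup K/L\le C\eps^2\rho$, and (\ref{hardy}) gives $\rho\le C\eps$. In particular $\rho_c\le C\eps$ and $\limsup K/L\le CJ$.

Since $rA_r/L\to f_r\le f$, letting $L\to\infty$ and then $r\to\infty$ in (\ref{jensen}) shows that $\gamma$ vanishes below $\rho/f$. Hence $f\ge\rho/\rho_c$. In particular $f=1$ at $\rho=\rho_c$.

Next measure $R_i$ at every $r$th rung, with $r\ge4$ and a random offset, and cut the ladder just before each rung with outcome 1. By Lemma 1(iv) the mean cost is at most $C(K+JL)/r$. Every such rung with a hole among rungs $i,\dots,i+r-1$ begins an occupied piece. Therefore
\[
\frac\sigma r\sum_i\big\langle R_i\,1[\text{a hole in rungs }i,\dots,i+r-1]\big\rangle\le G+\frac{C(K+JL)}{r}+C\eps^2,
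\]
where the last term allows for the ends of the ladder. The limiting density of these rungs is thus at most $CJ/\sigma\le C\eps$, for every $r$. The same argument applies to holes on the left. This proves the last statement of (c).

Divide once more into boxes of $r$ rungs, and apply Lemmas 1(v) and 3 to the occupied boxes. The $R_i$ terms are controlled by the bound just proved. Let $L\to\infty$ and then $r\to\infty$. As $\delta$ in Lemma 1(v) is arbitrary, we obtain
\begin{equation}
(\mu_c-\mu)\rho\ge f\,[J\Delta-p(\mu)]-o(J), \label{tangent}
\end{equation}
uniformly for $0<\rho\le\rho_c$ and for $\mu/\eps^2$ in a compact subset of $(0,\infty)$.

Take $\rho=\rho_c$, $f=1$ and $\mu=\pi^2\rho_c^2$. Together with the Fermi-sea bound, this gives
\[
\frac{J\Delta}{\rho_c}+\frac{\pi^2\rho_c^2}{3}-o(\eps^2)\le\mu_c\le\mu_*+CJ .
\]
The function $J\Delta/\rho+\pi^2\rho^2/3$ has its unique minimum $\mu_*$ at $\rho_*$. Hence $\rho_c/\rho_*\to1$ and $\mu_c/\mu_*\to1$, which completes (b).

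Finally, $p(\mu_*)=J\Delta$ and $p'(\mu_*)=\rho_*$. Taking $\mu=(1\pm\delta)\mu_*$ in (\ref{tangent}) gives $|f-\rho/\rho_*|\le C\delta+o(1)/\delta$ for every small $\delta>0$. This completes (c). \eop

\section{Discussion}

For the two-leg $t$-$J_z$ ladder with $t_\perp=t$ and $J_\perp=J$ we have $w_0=3$ and $\Delta=3/4$. The ladder phase separates for electron densities $n_c<n<1$, where, as $J/t\to0$,
\begin{equation}
1-n_c\simeq\Big(\frac{9J}{64\pi^2t}\Big)^{1/3}\simeq0.242\,(J/t)^{1/3}.
\end{equation}
Throughout this interval the energy per hole is $-3t+[1+o(1)](9\pi/8)^{2/3}t(J/t)^{2/3}$. The hole density jumps from $0$ to $\rho_c$ as the chemical potential passes its threshold, so the doping transition is of first order.

The phase diagram of Ref.~\cite{weisse} must therefore contain a second region of phase separation, at weak exchange. Near half-filling, a phase of repelling holes cannot extend down to $J=0$. A dilute gas of pairs, or of clusters of any other fixed size, is excluded there as well: by part (a), every finite cluster has a higher energy per hole than the macroscopic one. Ref.~\cite{weisse} found numerically that the inverse compressibility vanishes at half-filling. At weak exchange it vanishes identically on a whole interval of densities.

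The theorem also bears on the one-hole gap, for which Ref.~\cite{weisse} fitted an exponent $0.53$ in place of the expected $2/3$. Parts (a) and (b) bound $(E_{1h}/t+3)/(J/t)^{2/3}$ asymptotically from below by $(9\pi/8)^{2/3}\simeq2.32$. The polaron trial state of Refs.~\cite{weisse,white} bounds it from above by $\frac34(3\pi)^{2/3}\simeq3.35$. The fitted exponent is thus not the asymptotic one.

The proof gives no useful numerical value of $J_0$, so it does not contradict the DMRG data at intermediate coupling. It shows that the hole-rich phase is locally ferromagnetic, but says nothing about its long-distance correlations. The constants depend on the number of legs, and the argument does not settle the question on the square lattice.

\end{document}
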